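\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\bx}{\blacksquare}
\newcommand{\sq}{\sqsubseteq}
\newcommand{\ls}[1]{\mathsf{#1}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\Ser}{\mathrm{Ser}}
\newcommand{\Ch}{\mathit{Ch}}
\newcommand{\Cf}{\mathit{Cf}}

\begin{document}
\title{On the limits of van Benthem-type characterizations\\ for guarded connectives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\bf Abstract.} Olkhovikov proved a van Benthem-type theorem for the fragments generated by finitely many standard guarded connectives, and asked which other types of guarded connectives can be admitted. We answer this question, allowing any notion of asimulation given by the atomic clause and a condition on frames. There are exactly two maximal answers: one may add all the constants, or all the connectives of degree $2$ with a non-constant core. No type of higher degree with a non-constant core can be added. Over finite models only the second answer survives. In particular, some guarded fragments have no van Benthem theorem at all, and some have one over all models but none over finite models.
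\end{quote}

\begin{quote}
{\bf Keywords.} model theory, modal logic, guarded connective, asimulation, van Benthem's theorem, finite models.
\end{quote}

Van Benthem's theorem \cite{vB} identifies modal logic with the bisimulation-invariant part of first-order logic, and Rosen \cite{Rosen} proved it over finite models. Analogues are known for negation-free modal logic \cite{KdR}, for intuitionistic logic \cite{Ol13} and for its modal extensions \cite{Ol15}. Their proofs are so alike that one expects a suitable relation to be obtainable from the truth conditions of any reasonable set of connectives. Olkhovikov \cite{Ol} pursued this idea for \emph{guarded connectives}, which are strings of boxes and diamonds followed by a Boolean function. He obtained the theorem for the \emph{standard} ones: those of degree at most $1$ and some of degree $2$. His concluding question is which other types of connectives can be admitted with no further condition on the fragment. He expected few in degree $2$ and left the higher degrees open.

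Other general treatments have appeared. Aucher \cite{Aucher} proves a van Benthem theorem for a class of compound connectives which he calls uniform. Schr\"oder, Pattinson and Litak \cite{SPL} prove one for finite separating sets of coalgebraic modalities. Ding and Yang \cite{DY}, following \cite{HKP}, define a second-order notion of bisimulation for an arbitrary unary modally definable connective, and show that it captures logical equivalence on image-finite models. These results do not tell us whether every guarded fragment is characterized by \emph{some} notion of asimulation.

We show that this is not so, and we locate the boundary exactly. The non-standard connectives fall into three classes: the \emph{constants}, such as $[\ls a]\dia{\ls b}\top$; the \emph{irregular} ones, such as $\dia{\ls a}[\ls b](P\to Q)$; and the \emph{deep} ones, such as $\dia{\ls a}[\ls b]\dia{\ls c}P$. All the constants can be admitted, and so can all the irregular connectives. Admitting one type of each kind, or any one deep type, produces a fragment with no characterization (Theorem~\ref{T:main}). Over finite models, one type of constants is already too much (Theorem~\ref{T:fin}). This contrasts with the modal preservation theorems studied in \cite{BCY}, which largely pass to finite models.

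The positive half uses known methods, and the work lies in the negative half. A constant such as $[\ls a]\dia{\ls b}\top$ may be true just because there is no $\ls a$-successor, and the fragment may be unable to tell. We use this to make finitely many structures force constraints on one another at every depth, although each is described only to a bounded depth. An irregular or deep connective then expresses a step of induction, which holds for all finitary formulas but fails for an infinitary one. The way we read one path through several overlapping guards has a precedent in work on path query determinacy \cite{GMO}.

Section~\ref{S:prel} fixes notation, and Section~\ref{S:class} classifies the connectives. Section~\ref{S:asim} defines asimulations and proves the positive results. Section~\ref{S:net} reduces the search for a counterexample to a finite system of comparisons, called a network. Section~\ref{S:rules} builds two general components for networks, and Section~\ref{S:ex} assembles them. The theorems are proved in Section~\ref{S:main} and discussed in Section~\ref{S:con}.

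\section{Preliminaries}\label{S:prel}

The correspondence language has infinitely many binary predicates, called \emph{letters}, and infinitely many unary ones, called \emph{atoms}. A \emph{frame} interprets the letters only. We identify modal formulas with their standard translations. For a word $w=\ls a_1\dots\ls a_n$ we write $[w]$ for $[\ls a_1]\dots[\ls a_n]$, and we use $\dia w$ and the term \emph{$w$-successor} accordingly.

A \emph{guarded connective} of \emph{degree} $\delta$ is a formula
\[
\mu=\ls Q_1w_1\dots\ls Q_\delta w_\delta\, f(P_1,\dots,P_n).
\]
Here the \emph{guards} $w_i$ are non-empty words, each $\ls Q_iw_i$ is $[w_i]$ or $\dia{w_i}$, boxes and diamonds alternate, and the \emph{core} $f$ is a Boolean function. As in \cite{Ol}, we ignore vacuous variables and exclude the degenerate endings $[w]\top$ and $\dia w\bot$. A \emph{type} consists of all connectives with given $\ls Q_1,\dots,\ls Q_\delta$ and $f$. We apply connectives both to formulas and to subsets of a frame.

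Let $\MM$ be a finite set of guarded connectives. The fragment $\LL(\MM)$ is the closure of the atoms, $\top$ and $\bot$ under $\wedge$, $\vee$ and the members of $\MM$. The language $\LL_\infty(\MM)$ also allows conjunctions and disjunctions of arbitrary sets of formulas. For points $a,b$, possibly of different models, $a\sq b$ means that every formula of $\LL(\MM)$ true at $a$ is true at $b$. The relation $\sq_\infty$ is defined in the same way from $\LL_\infty(\MM)$.

A connective is \emph{idle} on a set of points if it has one and the same truth value at all of them, whatever its arguments. For example, it is idle on the points with no successor along its first letter. If all atoms are false on a set, then on this set every formula of $\LL(\MM)$ is equivalent to a lattice combination of formulas $\mu(\bar\chi)$ with $\mu$ not idle. We allow $\top$ and $\bot$ in lattice combinations.

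\section{Classification of non-standard connectives}\label{S:class}

An \emph{alternating chain} for $f$ is an increasing sequence of tuples of truth values along which $f$ changes its value at every step. The function $f$ is $TFT$ if it has such a chain with values $1,0,1$, and $FTF$ if it has one with values $0,1,0$. Connectives of degree at most $1$ are \emph{flat}. All guarded connectives are divided into four classes, each a union of types.
\begin{itemize}
\item[$\ls S$:] the \emph{standard} connectives of \cite{Ol}. These are the flat ones, the connectives $\dia v[w]f$ with $f$ non-constant and not $TFT$, and the connectives $[v]\dia wf$ with $f$ non-constant and not $FTF$.
\item[$\ls C$:] the \emph{constants}, of degree at least $2$ with a constant core.
\item[$\ls I$:] the \emph{irregular} connectives, that is, the remaining ones of degree $2$.
\item[$\ls D$:] the \emph{deep} connectives, of degree at least $3$ with a non-constant core.
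\end{itemize}
Note that $[v]\dia wP$ and $[v]\dia w(P\to Q)$ are standard. Constant and deep types share the following property.

\begin{lemma}\label{L:blind}
Let $\TT\subseteq\ls C\cup\ls D$ be a type and $\ls z$ a letter. There is a variable-free formula $\kappa$, true throughout every model without $\ls z$-edges, with the following property. For all non-empty $v,w$, either $[v]\dia w\kappa$ or its negation is equivalent to $\mu(\bot,\dots,\bot)$ for some $\mu\in\TT$ whose value in models without $\ls z$-edges does not depend on its arguments.
\end{lemma}
\begin{proof}
Take the member $\mu=\ls Q_1v\,\ls Q_2w\,\lambda(\bar P)$ of $\TT$ whose remaining guards are all $\ls z$. If $\ls Q_1$ is a box, then $\lambda$ is $\top$ or begins with $[\ls z]$, and we put $\kappa=\lambda(\bot,\dots,\bot)$. Otherwise $\lambda$ is $\bot$ or begins with $\dia{\ls z}$, and we put $\kappa=\neg\lambda(\bot,\dots,\bot)$.
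\end{proof}

\section{Asimulations}\label{S:asim}

A bisimulation, or an asimulation of \cite{Ol}, is a relation that preserves the atoms and satisfies a condition on the underlying frames. We allow this condition to be arbitrary.

\begin{definition}
A \emph{notion of asimulation} is any class $\mathfrak A$ of triples $(F_1,F_2,A)$, where $F_1,F_2$ are frames with disjoint domains $U_1,U_2$ and $A\subseteq(U_1\times U_2)\cup(U_2\times U_1)$. Given models on $F_1,F_2$, such a relation $A$ is an \emph{$\mathfrak A$-asimulation} if it preserves the atoms. A formula is \emph{invariant} if its truth passes from $a$ to $b$ whenever $(a,b)$ belongs to an $\mathfrak A$-asimulation.

A fragment has a \emph{van Benthem characterization} if, for some $\mathfrak A$, the invariant first-order formulas $\varphi(x)$ are exactly those equivalent to formulas of the fragment. A characterization \emph{over finite models} is defined by restricting both invariance and equivalence to finite models.
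\end{definition}

Some restriction of this kind is needed, since by compactness the relation $\sq$ trivially characterizes every fragment over all models.

Call $X\subseteq U_1\cup U_2$ \emph{$A$-closed} if $a\in X$ and $aAb$ imply $b\in X$. Call $A$ an \emph{$\MM$-asimulation} if it preserves the atoms and every $\mu\in\MM$ maps $A$-closed sets to $A$-closed sets. This is a notion of asimulation, adapted from \cite{HKP,GS}. It is the most generous one that can be used.

\begin{lemma}\label{L:can}
Every $\MM$-asimulation is contained in $\sq_\infty$. If all formulas of $\LL(\MM)$ are invariant for $\mathfrak A$, then every $\mathfrak A$-asimulation is an $\MM$-asimulation. The same holds over finite models.
\end{lemma}
\begin{proof}
The $A$-closed sets are closed under arbitrary unions and intersections, so the first claim follows by induction on formulas. For the second, let $\bar X$ be $A$-closed and reinterpret the atoms $\bar P$ as $\bar X$. Then $A$ is still an $\mathfrak A$-asimulation, so it preserves $\mu(\bar P)$. Thus $\mu(\bar X)$ is $A$-closed.
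\end{proof}

\begin{lemma}\label{L:SC}
If $\MM\subseteq\ls S\cup\ls C$, then $\MM$-asimulations characterize $\LL(\MM)$.
\end{lemma}
\begin{proof}
We use Corollaries 1 and 2 of \cite{Ol}. They give, for every finite $\MM_0\subseteq\ls S$, a notion of asimulation with two properties. All formulas of $\LL(\MM_0)$ are invariant for it. Between two $\omega$-saturated models, the relation $\sq$ of $\LL(\MM_0)$, taken in both directions, is an asimulation whenever it is non-empty.

Suppose that $\varphi$ is not equivalent to a formula of $\LL(\MM)$. By the usual compactness argument there are $a\models\varphi$ and $b\not\models\varphi$ with $a\sq b$, and we may take their models to be $\omega$-saturated. Put $\MM_0=\MM\cap\ls S$ and name each constant in $\MM$ by a new atom. The expanded models are still $\omega$-saturated. By the quoted results and Lemma~\ref{L:can}, the relation $\sq$ between them is an $\MM_0$-asimulation. It preserves the constants, so it is an $\MM$-asimulation, and $\varphi$ is not invariant. The converse is Lemma~\ref{L:can}.
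\end{proof}

The next proof uses the truncation of trees, as in \cite{Rosen,Otto}.

\begin{lemma}\label{L:SI}
If $\MM\subseteq\ls S\cup\ls I$, then $\MM$-asimulations characterize $\LL(\MM)$, both over all models and over finite models.
\end{lemma}
\begin{proof}
A bisimulation together with its converse is an $\MM$-asimulation. By the theorems of van Benthem and Rosen, an invariant formula is therefore equivalent, over the class of models in question, to a modal formula $\varphi$. Let $\ell$ be its modal depth. Let $\LL_n$ consist of the formulas of $\LL(\MM)$, in the atoms of $\varphi$, in which connectives of positive degree are nested at most $n$ times. Up to equivalence $\LL_n$ is finite.

Suppose that $\varphi$ is not equivalent to a member of $\LL_{\ell+1}$. Then there are $a\models\varphi$ and $b\not\models\varphi$ such that every member of $\LL_{\ell+1}$ true at $a$ is true at $b$. We may take $a,b$ to be the roots of a finite forest $T$ in which all other atoms are false. For points $x,y$ of the same depth $j\le\ell$, let $x\preceq y$ mean that every member of $\LL_{\ell+1-j}$ true at $x$ in $T$ is true at $y$. Let $T'$ be the restriction of $T$ to depths at most $\ell$.

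We claim that every $\mu\in\MM$ maps $\preceq$-upsets $\bar X$ of $T'$ to an upset. Fix a depth $j$, and let $m$ be the total length of the guards of $\mu$.

\emph{Case 1: $j+m\le\ell$.} On depth $j+m$ the sets $\bar X$ are defined in $T$ by formulas $\bar\chi$ of $\LL_{\ell+1-j-m}$. So on depth $j$ the set $\mu(\bar X)$ is defined by $\mu(\bar\chi)\in\LL_{\ell+1-j}$.

\emph{Case 2: $j+m>\ell$.} If $\mu$ is flat, it is idle on depth $j$ of $T'$. If $\mu=[v]\dia wf$, then on depth $j$ the set $\mu(\bar X)$ is either everything or defined in $T$ by $[v]\bot$. Since $f$ is non-constant, $[v]\bot$ is equivalent to $\mu$ applied to suitable arguments from $\{\top,\bot\}$, which is a formula of $\LL_1$. The case $\mu=\dia v[w]f$ is dual.

This proves the claim. Take two copies of $T'$ and relate $x$ in either copy to $y$ in the other whenever $x\preceq y$. As $\preceq$ is reflexive, a closed set consists of the same upset in both copies. So we have an $\MM$-asimulation between finite models which does not preserve $\varphi$, a contradiction. The converse is again Lemma~\ref{L:can}.
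\end{proof}

\section{Asimulations over networks}\label{S:net}

Our counterexamples involve many comparisons between many structures. We first show that these can be folded into a single formula.

\begin{definition}
A \emph{network} consists of:
\begin{enumerate}
\item a \emph{base} $\BB$, which is a finite set of guarded connectives of positive degree;
\item a finite set of \emph{names}, with a distinguished name $i_0$;
\item for each name $i$, a \emph{description} $\tau_i$, which is a finite conjunction of formulas $[w]f(\bar\chi)$ and $[w]\dia v(\chi\to\chi')$, with $f$ Boolean and $\bar\chi,\chi,\chi'$ in $\LL(\BB)$;
\item finitely many \emph{links} $(i,j,C)$, where $i,j$ are names and $C$ is $[w]P$ or $[w]\neg P$.
\end{enumerate}
The words $w$ may be empty. A \emph{finitary solution} is a model with points $a_i\models\tau_i$ such that $a_i\models C(\chi)$ implies $a_j\models C(\chi)$, for all links $(i,j,C)$ and all $\chi\in\LL(\BB)$. An \emph{infinitary solution} is a model with sets $Z_i$ of points satisfying $\tau_i$, where $Z_{i_0}\neq\emptyset$, such that for all links $(i,j,C)$ and all $\chi\in\LL_\infty(\BB)$, if $C(\chi)$ holds throughout $Z_i$, then it holds throughout $Z_j$.
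\end{definition}

\begin{lemma}\label{L:net}
Suppose that a network with base $\BB$ has a finitary solution, but no infinitary solution in a finite model. Then there are a finite set $\MM$ with $\BB\subseteq\MM\subseteq\BB\cup\ls S$ and a modal formula $\varphi$ such that:
\begin{enumerate}
\item $\varphi$ is preserved by the relation $\sq_\infty$ of $\MM$ between finite models, and between arbitrary models if the network has no infinitary solution at all;
\item $\varphi$ is not equivalent to a formula of $\LL(\MM)$, even over finite models.
\end{enumerate}
\end{lemma}
\begin{proof}
Add the trivial link $(i_0,i_0,P)$. List all pairs consisting of a link and a \emph{side} $\epsilon\in\{0,1\}$ as $((i_k,j_k,C_k),\epsilon_k)$, for $2\le k<L$. Take new letters $\ls s,\ls t,\ls h,\ls g_1,\dots,\ls g_L$, and write $\ls g_{\le k}=\ls g_1\dots\ls g_k$ and $\ls g_{>k}=\ls g_{k+1}\dots\ls g_L$. A point is \emph{marked} if it has an $\ls h$-successor. For a side $\eta$ and a name $i$, let $K(\eta,i)$ be the set of those $k$ for which either $\eta=\epsilon_k$ and $i=i_k$, or $\eta\ne\epsilon_k$ and $i=j_k$. Put
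\begin{align*}
\sigma_{\eta,i}&=[\ls g_{>1}]\tau_i\wedge\bigwedge_{k\in K(\eta,i)}[\ls g_2\dots\ls g_k]\dia{\ls h}\top\wedge\bigwedge_{k\notin K(\eta,i)}[\ls g_2\dots\ls g_k\ls h]\bot,\\
\psi_\eta&=[\ls g_1]\Big(\bigwedge_k[\ls g_2\dots\ls g_k\ls h]\bot\vee\bigvee_i\sigma_{\eta,i}\Big),\\
T_k(\chi)&=[\ls g_{\le k}]\big([\ls h]\bot\vee[\ls g_{>k}]C_k(\chi)\big).
\end{align*}
Let $\MM$ consist of $\BB$ and the following standard connectives:
\begin{itemize}
\item $[\ls s]P$, $\dia{\ls s\ls t}P$, $[\ls t\ls g_1]P$ and $[\ls h]\bot$;
\item for each $k$, the connective $[\ls g_{>k}]C_k$, together with $[\ls g_{\le k}]P$ if $\epsilon_k=0$ and with $\dia{\ls g_{\le k}}\neg P$ if $\epsilon_k=1$;
\item $[\ls g_2\dots\ls g_k]\dia{\ls h}P$ and $[\ls g_2\dots\ls g_k\ls h]\bot$ for each $k$, and the connectives $[\ls g_{>1}w]f(\bar P)$ and $[\ls g_{>1}w]\dia v(P\to Q)$ corresponding to the conjuncts of the descriptions.
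\end{itemize}
For $\chi\in\LL_\infty(\BB)$, the language $\LL_\infty(\MM)$ contains $T_k(\chi)$ if $\epsilon_k=0$, and $\neg T_k(\chi)$ if $\epsilon_k=1$. Let $k^*$ be the index of the trivial link with side $1$, and put $\xi=\neg T_{k^*}(\bot)\in\LL(\MM)$. Finally, put
\[
\varphi=[\ls s]([\ls t]\psi_0\vee[\ls t]\psi_1)\wedge\dia{\ls s\ls t}(\psi_0\wedge\xi).
\]
The first conjunct of $\varphi$ belongs to $\LL(\MM)$.

\emph{Claim. If $r_0\models\psi_0\wedge\xi$, $r_1\models\psi_1$ and $r_0\sq_\infty r_1$, then the disjoint union of their models carries an infinitary solution.}

Let $Z_i$ consist, for both sides $\eta$, of the $\ls g_{>1}$-successors of those $\ls g_1$-successors of $r_\eta$ that satisfy $\sigma_{\eta,i}$. These points satisfy $\tau_i$. By $\xi$, some $\ls g_{\le L}$-path from $r_0$ is marked after $k^*$ steps. Since $k^*\in K(0,i)$ only for $i=i_0$, the end of this path lies in $Z_{i_0}$.

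Suppose that $(i,j,C)$ is a link and $C(\chi)$ holds throughout $Z_i$. Fix a side $\epsilon$, and let $k$ be the index of this link with side $\epsilon$. Every $\ls g_{\le L}$-path from $r_\epsilon$ that is marked after $k$ steps ends in $Z_i$, so $r_\epsilon\models T_k(\chi)$. From $r_0\sq_\infty r_1$ we get $r_{1-\epsilon}\models T_k(\chi)$, for either value of $\epsilon$. As $k\in K(1-\epsilon,j)$, all points that $r_{1-\epsilon}$ contributes to $Z_j$ satisfy $C(\chi)$. Using both sides, we see that $C(\chi)$ holds throughout $Z_j$. The Claim is proved.

(Part 1) Let $a\models\varphi$ and $a\sq_\infty b$, and let $r_0$ be an $\ls s\ls t$-successor of $a$ satisfying $\psi_0\wedge\xi$. Some $\ls s\ls t$-successor $r_1$ of $b$ has $r_0\sq_\infty r_1$. Otherwise we could choose for each such successor a formula true at $r_0$ and false there, and $\dia{\ls s\ls t}$ applied to their conjunction would be true at $a$ and false at $b$. Now $b$ satisfies the first conjunct of $\varphi$, so $r_1\models\psi_0\vee\psi_1$. The Claim excludes $\psi_1$. Also $r_1\models\xi$, and hence $b\models\varphi$.

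(Part 2) Take a finitary solution, with the new letters empty. The new connectives are idle on it, so its links hold for all $\chi\in\LL(\MM)$. Add points $r_0,r_1$. For every $\eta$ and $i$, add two $\ls g_{\le L}$-paths from $r_\eta$ to $a_i$, with new intermediate points. On the first path mark exactly the points reached after $k\in K(\eta,i)$ steps, and leave the second unmarked. Atoms are false at all new points. Then $r_0\models\psi_0\wedge\xi$ and $r_1\models\psi_1$.

Fix $k$. On the $\ls g_{\le k}$-successors of $r_0$ and $r_1$, all connectives except $[\ls h]\bot$ and $[\ls g_{>k}]C_k$ are idle. Let $y$ be a $\ls g_{\le k}$-successor of $r_{1-\epsilon_k}$. We find a $\ls g_{\le k}$-successor $x$ of $r_{\epsilon_k}$ with $x\sq y$. If $y$ is unmarked, take $x$ on the unmarked path with the same end. If $y$ is marked, its path ends in $a_{j_k}$; take the marked $x$ whose path ends in $a_{i_k}$, and use the link. Thus $[\ls g_{\le k}]\chi$ passes from $r_{\epsilon_k}$ to $r_{1-\epsilon_k}$ for all $\chi\in\LL(\MM)$. In view of the connectives that begin with $\ls g_1$, this gives $r_0\sq r_1$.

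Add points $z_0,z_1$, with a $\ls t$-edge from $z_\eta$ to $r_\eta$. Add a point $a$ with $\ls s$-successors $z_0,z_1$, and a point $b$ with the single $\ls s$-successor $z_1$. Then $a\sq b$ and $a\models\varphi$. If $b\models\varphi$, then $\psi_0\wedge\xi\wedge\psi_1$ is satisfiable. By the finite model property it holds at a point $r$ of a finite model, and the Claim applied to $r\sq_\infty r$ gives a finite infinitary solution. So $b\not\models\varphi$, and $\varphi$ is not equivalent to a formula of $\LL(\MM)$. By the finite model property the same is true over finite models.
\end{proof}

\section{Rules and clocks}\label{S:rules}

In this section and the next, fix a type $\TT\subseteq\ls C\cup\ls D$, a word $u$ of length $m\ge2$, a letter $\ls z$ not occurring in $u$, and $\kappa$ as in Lemma~\ref{L:blind}. All letters introduced below are new. We write $u_{\le j}$ for the first $j$ letters of $u$, and $u_{>j}$ for the rest.

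We use a finite set of \emph{features}, which come in pairs of \emph{twins} $F,F^*$, with $F^{**}=F$. Each feature $F$ has a letter $\ls b_F$, and we also write $F$ for the formula $[\ls b_F]\bot$. A \emph{stream} is a sequence $\pi_0,\pi_1,\dots$ of sets of features, indexed by \emph{time}.

A \emph{rule} has the form $\Lambda\Rightarrow\theta$. Here $\Lambda$ is a non-empty set of features, and $\theta$ is a feature, a negated feature, or the symbol $\Ser$. A stream \emph{obeys} the rule if there is one $F\in\Lambda$ such that, for all $n$, $F\in\pi_n$ implies that $\theta$ is true of $\pi_{n+1}$. We count $\Ser$ as always true. The \emph{service rules} are $F\Rightarrow F$ and $F\Rightarrow\neg F^*$, for all features $F$. We use these and finitely many other rules. In each of the others, the features that occur are distinct and no two are twins. Number all the rules $\rho=1,\dots,q$.

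Put $p=2q+3$ and take letters $\ls d,\ls c_0,\dots,\ls c_p$. Write
\[
\ls c_{i,j}=\ls c_i\dots\ls c_{j-1},\qquad \ell_j=\ls c_j\dots\ls c_p\ls c_0\dots\ls c_{j-1},\qquad \Ser=\dia{\ell_p}\top .
\]
The \emph{ray} of a stream $\pi$ is an infinite path spelling $\ell_0\ell_0\dots$. Its point reached by $\ell_0^n\ls c_{0,j}$, where $0\le j\le p$, has \emph{time} $n$ and \emph{phase} $j$. We add two kinds of points without successors. The point of time $n$ and phase $p$ gets a $\ls b_F$-successor if and only if $F\notin\pi_n$. For every rule $\rho$, every point of phase $2\rho+1$ gets a second $\ls c_{2\rho+1}$-successor, called a \emph{stub}, to which we assign phase $2\rho+2$.

A \emph{world} is a tree all of whose branches spell $u$, in which every leaf carries a stream and has a $\ls d$-edge to the first point of a ray for that stream. In worlds, all atoms are false and $\ls z$ is empty.

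In an arbitrary model, the points of \emph{level} $j$ below a point $a$ are its $u_{\le j}$-successors. Those of level $m$ are called \emph{leaves}, and their $\ls d$-successors are called \emph{starts}. We write $\bx_n\theta$ for
\[
[u_{>j}\,\ls d\,\ls c_{0,p}\ell_p^n]\theta\ \text{ at level }j,\qquad [\ls c_{0,p}\ell_p^n]\theta\ \text{ at a start}.
\]
Thus $\bx_n\theta$ says that $\theta$ holds at time $n$ on all paths from the given point.

The names of our networks will be worlds. The intended finitary solution is their disjoint union, with $a_W$ the root of $W$, and we say that a link \emph{holds} if this choice satisfies it. Every description will be true at the root of its world by inspection. The base will contain only the connectives listed below. Except for the connective $\mu$ of Lemma~\ref{L:wild}, each of them either begins with some $\ls c_i$, or is flat with a guard that begins with $u_{>j}\ls d$ for some $j>0$. It is then idle on each level and each phase other than phase $i$, respectively level $j$.

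\subsection*{Enforcing rules}

We may \emph{impose} a rule on any world all of whose streams obey it. To enforce the imposed rules, we add the following to the network for each rule $\rho=(\Lambda\Rightarrow\theta)$.

First, we add a world $\Pi_\rho$ with one leaf for each $F\in\Lambda$. The stream $\pi^F$ of this leaf is constant in time. It contains exactly one feature from each pair of twins, omits $F$, contains the rest of $\Lambda$, and falsifies $\theta$ unless $\theta=\Ser$. Such a stream exists for every rule we allow, and it obeys all service rules. We impose all service rules on $\Pi_\rho$. The description of $\Pi_\rho$ is
\[
[u\ls d]\bigvee_{F\in\Lambda}(\bx_0F^*\wedge\bx_0\neg F),
\]
and for its sake the base contains $[\ls c_{0,p}\ls b_G]\bot$ and $[\ls c_{0,p}]\dia{\ls b_G}P$ for all features $G$.

Second, put $\nu=2\rho+1$ and $e=\ls c_{\nu+1,p}$. If $\theta$ is a feature, let $\theta^+=\theta$. Otherwise $\theta$ has the form $\dia w\top$, and we let $\theta^+=\dia w\kappa$. The \emph{tests} of $\rho$ are the formulas $\dia e\neg F$ for $F\in\Lambda$, and the \emph{final test} $[e\ell_p]\theta^+$. All but possibly the final one are flat connectives. We put into the base $[\ell_\nu]P$, and either $[\ls c_\nu]P$ with all the tests, or $[\ls c_\nu]\neg P$ with all the negated tests. If the final test is not flat, we take the alternative provided by Lemma~\ref{L:blind} and represent that test by the member of $\TT$ given there. In both cases $[\ls c_\nu]t_\rho\in\LL(\BB)$, where $t_\rho$ is the disjunction of the tests.

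Third, we add the link $(\Pi_\rho,W,[u\ls d\ls c_{0,\nu}]P)$ whenever $\rho$ is imposed on $W$.

\begin{lemma}\label{L:rules}
\begin{enumerate}
\item These links hold.
\item Let $\Lambda\Rightarrow\theta$ be imposed on $W$. In every infinitary solution, all points of levels $0,\dots,m$ and all starts below $Z_W$ satisfy, for every $n$,
\begin{equation}\label{E:rule}
\bigwedge_{F\in\Lambda}\bx_nF\to\bx_{n+1}\theta .
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
(Part 1) Let $\pi$ be a stream of $W$, and let $F\in\Lambda$ witness that it obeys $\rho$. Let $x_n$ and $y_n$ be the points of time $n$ and phase $\nu$ on the rays of $\pi^F$ and $\pi$, respectively. It suffices to show $x_0\sq y_0$.

We check that each $\ls c_\nu$-successor $y$ of $y_n$ satisfies all tests true at some $\ls c_\nu$-successor of $x_n$. If $y$ satisfies the final test, take the stub of $x_n$, which satisfies no other test. Otherwise $y$ is not a stub, $\theta\neq\Ser$, and $\theta$ is false of $\pi_{n+1}$. Then $F\notin\pi_n$, so $y\models\dia e\neg F$. This is the only test true at the other successor of $x_n$.

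On phase $\nu+1$, only the tests of $\rho$, or their negations, can fail to be idle. So in either alternative, the formula under the box $[\ls c_\nu]$ is equivalent there to a lattice combination of tests. Hence every formula of $\LL(\BB)$ headed by $[\ls c_\nu]$ passes from $x_n$ to $y_n$. The only other connective that is not idle on phase $\nu$ is $[\ell_\nu]P$, which leads from $x_n,y_n$ to $x_{n+1},y_{n+1}$. Induction on formulas gives $x_n\sq y_n$ for all $n$.

(Part 2) We use induction on $n$, for all rules and worlds together. Let $x$ be a start below $Z_{\Pi_\rho}$. By the description, $x\models\bx_0F^*\wedge\bx_0\neg F$ for some $F\in\Lambda$. The rules $F^*\Rightarrow F^*$ and $F^*\Rightarrow\neg F$, at the times before $n$, give $x\models\bx_n\neg F$. Consider a $\ls c_{0,\nu}\ell_\nu^n\ls c_\nu$-successor of $x$. If it has an $e$-successor, it satisfies $\dia e\neg F$. If it has none, it satisfies the final test. Therefore
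\[
[u\ls d\ls c_{0,\nu}][\ell_\nu]^n[\ls c_\nu]t_\rho
\]
holds throughout $Z_{\Pi_\rho}$, and by the link it holds throughout $Z_W$.

Now let a point below $Z_W$, as in the statement, satisfy $\bx_nF$ for all $F\in\Lambda$. Any path from it to time $n+1$ and phase $p$ passes through a point of time $n$ and phase $\nu+1$. There $t_\rho$ holds and all the tests $\dia e\neg F$ fail, so the final test holds. Since $\theta^+$ implies $\theta$, we obtain \eqref{E:rule}.
\end{proof}

\subsection*{Synchronizing clocks}

Rules do not force different paths below a point to agree with each other. For this we use four \emph{channels}, indexed modulo $4$. Channel $i$ consists of two features $\alpha^i,\beta^i$. A \emph{clock} is an element $k$ of $\omega\cup\{\infty\}$. Channel $i$ \emph{shows} $k$ in a stream if $\alpha^i$ holds exactly at the times $n\ge k$, and $\beta^i$ exactly at the times $n<k$. It is \emph{full} if both features always hold, and \emph{empty} if neither ever does. Let $k^-=k-1$, with $0^-=0$ and $\infty^-=\infty$.

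Let $W$ be a world without channel features, and let $0<j<m$. Call the points of level $j$ \emph{blocks}. Suppose that each block of $W$ is assigned a clock, and that every clock occurs. To \emph{synchronize} $W$ is to add the following to the network.

We add four copies $W^0,\dots,W^3$ of $W$. In $W^i$, in all streams below a block with clock $k$, channel $i$ shows $k^-$, channel $i+1$ shows $k$, channel $i+2$ is full and channel $i+3$ is empty. We impose the rules $\alpha^i\Rightarrow\alpha^{i+1}$ and $\beta^i\Rightarrow\beta^{i+1}$ on $W^i$.

We put into the base $[v]P$ and $\dia vP$ for $v=u_{>j}\ls d\ls c_{0,2}$ and for $v=\ell_2$. We also put in $[\ls c_{2,p}]F$ for $F$ in an even channel, and $\dia{\ls c_{2,p}}\neg F$ for $F$ in an odd channel. So, at level $j$, the fragment $\LL(\BB)$ contains $\bx_nF$ in the first case and $\neg\bx_nF$ in the second. We require all other connectives of the base to be idle on the blocks of $W^0,\dots,W^3$.

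The description of $W^i$ includes
\[
[u_{\le j}](\bx_0\alpha^{i+1}\vee\bx_0\beta^{i+1})\quad\text{and}\quad[u_{\le j}](\bx_0\beta^i\to\bx_0\beta^{i+1}).
\]
For even $i$ we add the links $(W^{i-1},W^i,[u_{\le j}]P)$ and $(W^i,W^{i-1},[u_{\le j}]\neg P)$. For odd $i$ we add the same links with $P$ and $\neg P$ interchanged.

\begin{lemma}\label{L:clocks}
\begin{enumerate}
\item These links hold.
\item In every infinitary solution, each block below $Z_{W^0}$ either \emph{stops}, that is, satisfies $\bx_n\alpha^1$ for some $n$, or \emph{runs}, that is, satisfies $\bx_n\beta^0$ and $\bx_n\beta^1$ for all $n$.
\item In every infinitary solution, if some block below $Z_{W^{i-1}}$ satisfies a finite conjunction of formulas $\bx_nF$ with $F$ in channel $i$, then so does some block below $Z_{W^i}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(Part 1) All streams below a block agree on the channels. So on blocks every formula of $\LL(\BB)$ is a lattice combination of formulas $\bx_nF$ with $F$ in an even channel and $\neg\bx_nF$ with $F$ in an odd one. Compare a block $z$ of $W^i$ with clock $k$ and a block $z'$ of $W^{i-1}$ with clock $k^-$:
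\[
\begin{array}{c|cccc}
\text{channel}&i-1&i&i+1&i+2\\\hline
z'&k^{--}&k^-&\text{full}&\text{empty}\\
z&\text{empty}&k^-&k&\text{full}
\end{array}
\]
In channels $i$ and $i+2$ the features of $z'$ are included in those of $z$, and in the other two the reverse inclusion holds. Hence $z'\sq z$ if $i$ is even, and $z\sq z'$ if $i$ is odd. Every block of $W^i$ is such a $z$, and every block of $W^{i-1}$ is such a $z'$. So both links hold.

(Parts 2 and 3) Let $\lambda$ be a lattice combination of formulas $\bx_nF$ with $F$ in channel $i$. Then $\LL(\BB)$ contains $\lambda$ if $i$ is even, and $\neg\lambda$ if $i$ is odd. So one link carries the statement that all blocks satisfy $\lambda$ from $Z_{W^{i-1}}$ to $Z_{W^i}$. The other carries the statement that no block satisfies $\lambda$ from $Z_{W^i}$ to $Z_{W^{i-1}}$. The latter gives Part 3.

Put $D^i_n=\bx_n\alpha^i\vee\bx_n\beta^i$. We show by induction on $n$ that, for all $i$, the blocks below $Z_{W^i}$ satisfy $D^{i+1}_n$. For $n=0$ this is in the description. If it holds for $n$, the links give $D^i_n$ below $Z_{W^i}$, and then the rules give $D^{i+1}_{n+1}$. Thus a block below $Z_{W^0}$ satisfies all $D^0_n$ and all $D^1_n$. If it does not stop, it satisfies no $\bx_n\alpha^1$. By the rule $\alpha^0\Rightarrow\alpha^1$ it satisfies no $\bx_n\alpha^0$ either, so it runs.
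\end{proof}

\section{Networks without infinitary solutions}\label{S:ex}

In the networks below, the description of every world other than the $\Pi_\rho$ also says that no path breaks off early. That is, it includes $[u_{\le j}]\dia{\ls a}\top$ for each $j<m$, where $\ls a$ is the next letter of $u$, and it includes $[u]\dia{\ls d\ls c_{0,p}\ell_p}\top$. We call these conjuncts \emph{seriality}. The last one gives every leaf a path to time $1$. If a leaf satisfies $\bx_nF$ for all $n$, and $F\Rightarrow\Ser$ is imposed, then by \eqref{E:rule} it has paths to all times. At such a leaf, $\bx_n\neg G$ implies $\neg\bx_nG$ for $n\ge1$.

\begin{lemma}\label{L:wild}
For every $\mu\in\ls I\cup\ls D$ there is a network with base contained in $\ls S\cup\TT\cup\{\mu\}$ that has a finitary solution but no infinitary solution.
\end{lemma}
\begin{proof}
Let $\mu'=\dia{w_1}[w_2]\dots f(\bar P)$ be whichever of $\mu$ and $\neg\mu$ begins with a diamond. It is again irregular or deep. Let $u$ be the concatenation of its guards, and let $j_i$ be the length of $w_1\dots w_i$.

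Put $\mu$ into the base. It is idle on each level other than $0$, because all paths from that level spell the same word and get stuck in the same guard. It is the only connective that is not idle on the roots. We shall add one \emph{main link} $(W,W',C)$, where $C=P$ if $\mu'=\mu$ and $C=\neg P$ otherwise, and we take $W'$ as the distinguished name. This link holds provided that every $\mu'(\bar\chi)$, with $\bar\chi$ in $\LL(\BB)$, passes from the root of $W$ to the root of $W'$. To rule out an infinitary solution, it suffices to find $\bar\chi$ in $\LL_\infty(\BB)$ such that $\mu'(\bar\chi)$ is true throughout $Z_W$ and false throughout $Z_{W'}$.

Take features $X,Y,R_1,\dots,R_4$. For clocks $k,l$, let $(k,l)$ be the stream in which $X$ holds exactly at the times $n>k$, and $Y$ exactly at the times $n>l$. Let $y_k$ be $(k,\infty)$ with $R_1$ added at all times, and let $y'_k$ be $(0,k)$ with $R_2$ added at all times. We use the same names for leaves carrying these streams, even after channel features or $R_3,R_4$ have been added. Put into the base
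\[
[\ls d\ls c_{0,1}]P,\quad[\ell_1]P,\quad[\ls c_{1,p}]X,\quad[\ls c_{1,p}]Y.
\]
Then, at leaves, $\LL_\infty(\BB)$ contains
\[
O_X=\bigvee_{n\ge1}\bx_nX\quad\text{and}\quad O_Y=\bigvee_{n\ge1}\bx_nY.
\]
Any further connective that is not idle on leaves will be $\dia{\ls d\ls c_{0,1}}\neg P$, or will be $\bx_0F$ or $\neg\bx_0F$ for a feature $F$ other than $R_3,R_4$ and the channel features. So on leaves each formula of $\LL(\BB)$ depends only on these formulas $\bx_0F$ and on finitely many $\bx_nX$ and $\bx_nY$. It has the same value at leaves with the same name. It also has the same value at $y_k$ and $y_\infty$ for all large $k$. We deduce:
\begin{itemize}
\item[$(*)$] No Boolean combination of formulas of $\LL(\BB)$ defines a set $D$ of leaves such that $y'_0,y_\infty\notin D$ and, for every $k\in\omega$, the set $D$ contains at least one of $y_k,y'_k$ and at most one of $y_k,y'_{k+1}$.
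\end{itemize}
Indeed, induction on $k$ would give $y_k\in D$ for all $k\in\omega$, and hence $y_\infty\in D$.

The \emph{choice world} $\Ch$ has its blocks at level $j=j_2$ if $\mu$ is deep, and at level $j=j_1$ otherwise. It has a single point at level $j-1$, with one child for each clock $k$. From this block two branches, which separate at once, lead to leaves $y_k$ and $y'_k$. We synchronize $\Ch$ and impose on $\Ch^0$ the rules $R_i\Rightarrow R_i$ and $R_i\Rightarrow\Ser$ for $i=1,2$, and
\[
R_1,\alpha^1\Rightarrow X,\qquad R_1\Rightarrow\neg Y,\qquad R_2\Rightarrow X,\qquad R_2,\beta^1\Rightarrow\neg Y.
\]
The streams obey them. For a rule with two premises, the witness is the channel feature if the stream has the feature $R_i$ in question, and $R_i$ itself otherwise. Lemma~\ref{L:rules} now yields:
\begin{itemize}
\item[$(**)$] In an infinitary solution, consider a leaf below a block below $Z_{\Ch^0}$. If the block stops and the leaf satisfies $\bx_0R_1$, or the block runs and the leaf satisfies $\bx_0R_2$, then the leaf satisfies $O_X\wedge\neg O_Y$.
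\end{itemize}

\emph{Case 1: $\mu$ is deep.} The \emph{conflict world} $\Cf$ has its blocks at level $j_1$, one for each clock $k$. From each block two branches, which separate at once, lead to two leaves. These are $y_{k-1},y'_k$ if $0<k<\infty$. They are $y'_0,y'_0$ if $k=0$, and $y_\infty,y_\infty$ if $k=\infty$. We add $R_3$ to the first leaf and $R_4$ to the second, at all times. We synchronize $\Cf$ and impose on $\Cf^0$ the rules
\[
R_3\Rightarrow R_3,\quad R_3\Rightarrow\Ser,\quad R_3,\beta^0\Rightarrow\neg X,\quad R_4\Rightarrow R_4,\quad R_4,\alpha^1\Rightarrow Y.
\]
They are obeyed, since channel $0$ shows $k^-$ and channel $1$ shows $k$.

Add to the base $\dia{\ls d\ls c_{0,1}}\neg P$, the flat connectives $\bx_0R_1,\bx_0R_2$ of level $j_3$, and the flat connectives $\bx_0R_3,\bx_0R_4$ of level $j_2$. The last two are false at all blocks of the worlds $\Ch^i$, so the idleness required for synchronization holds. Add $[w_1w_2]\dia{w_3}\bx_0R_i$, for $i=1,2$, to the description of $\Ch^0$. Add $[w_1]\dia{w_2}\bx_0R_i$, for $i=3,4$, to the description of $\Cf^0$. The main link goes from $\Ch^0$ to $\Cf^0$.

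Given $\bar\chi$ in $\LL(\BB)$, let $D$ be the set of leaves satisfying $f(\bar\chi)$. The root of $\Ch^0$ satisfies $\mu'(\bar\chi)$ if and only if $D$ meets every pair $\{y_k,y'_k\}$. The root of $\Cf^0$ satisfies it if and only if $D$ contains both leaves of some block. So the main link holds by $(*)$.

Suppose that there is an infinitary solution. Both $O_X\wedge\neg O_Y$ and its negation are expressible in $\LL_\infty(\BB)$, and $f$ is non-constant. So we can choose $\bar\chi$ in $\LL_\infty(\BB)$ with $f(\bar\chi)$ equivalent to $O_X\wedge\neg O_Y$. By Lemma~\ref{L:clocks}, the description and $(**)$, every block below $Z_{\Ch^0}$ has a $w_3$-successor all of whose leaves satisfy $f(\bar\chi)$. By seriality, $\mu'(\bar\chi)$ is true throughout $Z_{\Ch^0}$, whatever the remaining quantifiers are.

Consider a block below $Z_{\Cf^0}$. If it stops, take a $w_2$-successor satisfying $\bx_0R_4$; all its leaves satisfy $O_Y$. If it runs, take one satisfying $\bx_0R_3$; all its leaves falsify $O_X$. Either way, the block has a $w_2$-successor all of whose leaves falsify $f(\bar\chi)$. By seriality, $\mu'(\bar\chi)$ is false throughout $Z_{\Cf^0}$. This contradicts the main link.

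\emph{Case 2: $\mu$ is irregular.} Then $\mu'=\dia{w_1}[w_2]f$, and $f$ is $TFT$. Fix an alternating chain $\bar t_0<\dots<\bar t_r$ for $f$ of the greatest possible length, with values $1,0,1$ at $\bar t_s,\bar t_{s+1},\bar t_{s+2}$. This is possible: if $r\ge3$ any chain of this length has such a segment, and if $r=2$ we use that $f$ is $TFT$. By maximality $f(0,\dots,0)=f(\bar t_0)$. When $r>2$ we need some padding, as follows. For $f=(P\to Q)$ there is none.

Take features $E_1,\dots,E_{r-2}$. The \emph{height} $h$ of a leaf is the number of the formulas $\bx_0E_i$ that it satisfies. A stream is given height $h$ by including exactly $E_1,\dots,E_h$ at all times. We give all $y_k$ and $y'_k$ height $s$. For $k\in\omega$, let $x_k$ be $(k,k+1)$ with height $s$. For $0\le h\le r-2$ with $h\ne s$, let $o_h$ be the stream obtained by changing the height to $h$ in $y_\infty$ if $h<s$, and in $y'_0$ if $h>s$. Add to the base the flat connectives $\neg\bx_0R_1$, $\bx_0R_2$ and $\bx_0E_i$ of level $m$. On leaves, the formulas of $\LL(\BB)$ are lattice combinations of these and of the $\bx_nX$ and $\bx_nY$. Hence, for $k\in\omega$,
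\begin{equation}\label{E:chain}
o_0\sq\dots\sq o_{s-1}\sq y_k\sq x_k\sq y'_{k+1}\sq o_{s+1}\sq\dots\sq o_{r-2}.
\end{equation}

The conflict world $\Cf$ now has a single point at level $j_1$, and is not synchronized. Its leaves are all the $x_k$, the leaves $y'_0$ and $y_\infty$, and the $o_h$ with $f(\bar t_{h+1})=1$. We impose on it the rule $X\Rightarrow Y$, and add to its description
\[
[u]\big(h=s\ \vee\ f(\bar t_{h+1})=1\big).
\]
For each $o_h$ with $f(\bar t_{h+1})=0$, we give $\Ch$, before synchronizing it, one more block with the single leaf $o_h$. Its clock is $\infty$ if $h<s$ and $0$ if $h>s$, so the rules are still obeyed. We add to the description of $\Ch^0$
\[
[u]\big(f(\bar t_{h+1})=0\big)\quad\text{and}\quad[w_1]\dia{w_2}(h\ne s\vee\bx_0R_i)\ \text{ for }i=1,2.
\]
Conditions on $h$ are Boolean combinations of the $\bx_0E_i$. The last two formulas have the permitted form, as they contain $(h\ge s\wedge\neg\bx_0R_1)\to h>s$ and $h\ge s\to(h>s\vee\bx_0R_2)$, respectively. The main link goes from $\Cf$ to $\Ch^0$.

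Suppose that $\mu'(\bar\chi)$, with $\bar\chi$ in $\LL(\BB)$, is true at the root of $\Cf$ and false at the root of $\Ch^0$. Let $D$ be the set of leaves falsifying $f(\bar\chi)$. Then $D$ contains no leaf of $\Cf$, and it contains a leaf of every block of $\Ch^0$. In particular $f(\bar\chi)$ has the value $f(\bar t_{h+1})$ at each $o_h$. By $(*)$, both $y_k$ and $y'_{k+1}$ lie in $D$ for some $k\in\omega$. Along \eqref{E:chain} the tuples of truth values of $\bar\chi$ increase, and $f$ takes the values
\[
f(\bar t_1),\dots,f(\bar t_s),\ 0,1,0,\ f(\bar t_{s+2}),\dots,f(\bar t_{r-1}).
\]
These $r+1$ values alternate, and the first is $f(\bar t_1)\ne f(0,\dots,0)$. Putting $(0,\dots,0)$ in front gives an alternating chain with $r+2$ members, which is impossible. So the main link holds.

Suppose that there is an infinitary solution. Assign to each leaf the number
\[
\iota=\begin{cases}
h+1&\text{if }h\ne s,\\
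s+2&\text{if }h=s\text{ and }O_Y\text{ holds},\\
s+1&\text{if }h=s\text{ and }O_X\wedge\neg O_Y\text{ holds},\\
s&\text{otherwise}.
\end{cases}
\]
This is a monotone function of the truth values of $O_X$, $O_Y$ and the $\bx_0E_i$. So there are $\bar\chi$ in $\LL_\infty(\BB)$ whose tuple of truth values at every leaf is $\bar t_\iota$. Below $Z_{\Cf}$, the rule $X\Rightarrow Y$ makes $O_X$ imply $O_Y$. Together with the description, this shows that all leaves there satisfy $f(\bar\chi)$. By seriality, $\mu'(\bar\chi)$ is true throughout $Z_{\Cf}$.

Consider a block below $Z_{\Ch^0}$. If it has a leaf with $h\ne s$, then this leaf falsifies $f(\bar\chi)$ by the description. Otherwise it has leaves satisfying $\bx_0R_1$ and $\bx_0R_2$. By Lemma~\ref{L:clocks} and $(**)$, one of them has $\iota=s+1$ and so falsifies $f(\bar\chi)$. Thus $\mu'(\bar\chi)$ is false throughout $Z_{\Ch^0}$, which contradicts the main link.
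\end{proof}

Over finite models no irregular or deep connective is needed beyond those in $\TT$.

\begin{lemma}\label{L:finite}
There is a network with base contained in $\ls S\cup\TT$ that has a finitary solution, but no infinitary solution in a finite model.
\end{lemma}
\begin{proof}
Let $m=2$. Let $W$ have one block at level $1$ for each clock, with one leaf below each block, and synchronize $W$. For $k\ge1$ put
\[
G^i_k=\bx_0\beta^i\wedge\dots\wedge\bx_{k-1}\beta^i\wedge\bx_k\alpha^i .
\]
The distinguished name is $W^0$. Impose on it the rules $\alpha^1\Rightarrow\neg\beta^1$ and $\beta^1\Rightarrow\Ser$, and add $\dia{u_{\le1}}G^1_1$ to its description. This has the permitted form, because $\neg G^1_1\in\LL(\BB)$. By Lemmas~\ref{L:rules} and~\ref{L:clocks} there is a finitary solution.

In any infinitary solution, for each $k\ge1$ some block below $Z_{W^{k-1}}$ satisfies $G^k_k$, superscripts being taken modulo $4$. For $k=1$ this is in the description. Given it for $k$, Part 3 of Lemma~\ref{L:clocks} provides a block below $Z_{W^k}$ that satisfies $G^k_k$. The rules and the description of $W^k$ show that this block satisfies $G^{k+1}_{k+1}$.

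If the model is finite, a single block below $Z_{W^0}$ satisfies $G^1_k$ for infinitely many $k$. It then satisfies $\bx_n\beta^1$ for all $n$, so it has paths to all times. It also satisfies some $\bx_k\alpha^1$, and hence $\bx_{k+1}\neg\beta^1$. This is a contradiction.
\end{proof}

\section{The main result}\label{S:main}

\begin{theorem}\label{T:main}
Let $\mathcal K$ be a union of types of guarded connectives with $\ls S\subseteq\mathcal K$. The following are equivalent:
\begin{enumerate}
\item for every finite $\MM\subseteq\mathcal K$, the fragment $\LL(\MM)$ has a van Benthem characterization;
\item $\mathcal K\subseteq\ls S\cup\ls C$ or $\mathcal K\subseteq\ls S\cup\ls I$.
\end{enumerate}
If these conditions fail, then for some finite $\MM\subseteq\mathcal K$ there is a modal formula that is preserved by $\sq_\infty$ but is not equivalent to a formula of $\LL(\MM)$.
\end{theorem}
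\begin{proof}
Condition 2 implies condition 1 by Lemmas~\ref{L:SC} and~\ref{L:SI}. If condition 2 fails, then $\mathcal K$ contains a connective $\mu\in\ls I\cup\ls D$ and a type $\TT\subseteq\ls C\cup\ls D$. Lemmas~\ref{L:wild} and~\ref{L:net} give a finite $\MM\subseteq\mathcal K$ and a modal formula $\varphi$ as in the last claim. By Lemma~\ref{L:can}, $\varphi$ is invariant for every notion of asimulation for which the formulas of $\LL(\MM)$ are invariant. So no notion characterizes $\LL(\MM)$.
\end{proof}

\begin{theorem}\label{T:fin}
Let $\mathcal K$ be as in Theorem~\ref{T:main}. Then $\LL(\MM)$ has a van Benthem characterization over finite models for every finite $\MM\subseteq\mathcal K$ if and only if $\mathcal K\subseteq\ls S\cup\ls I$.
\end{theorem}
\begin{proof}
One direction is Lemma~\ref{L:SI}. For the other, take a type $\TT\subseteq\mathcal K\cap(\ls C\cup\ls D)$ and apply Lemmas~\ref{L:finite}, \ref{L:net} and~\ref{L:can} as above.
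\end{proof}

\begin{corollary}
Among the fragments generated by finitely many guarded connectives of degree at most $2$, one has no van Benthem characterization, and another has one over all models but none over finite models.
\end{corollary}
\begin{proof}
Let $\TT$ be the type of $[\ls a]\dia{\ls b}\top$. For the first claim apply Theorem~\ref{T:main} to $\ls S\cup\ls I\cup\TT$. For the second apply both theorems to $\ls S\cup\TT$.
\end{proof}

\section{Conclusion}\label{S:con}

The two theorems answer the closing question of \cite{Ol}. In degree $2$ there is more room than was expected, since all irregular connectives can be admitted if asimulations are allowed to quantify over sets. In higher degrees only constants can be admitted, and no change of method can improve on this. The counterexamples use nothing about asimulations except that they preserve infinitary formulas. Over finite models even that assumption can be dropped. There $\sq$ and $\sq_\infty$ coincide, because on a finite model every infinitary formula is equivalent to a finitary one. So the counterexample behind Theorem~\ref{T:fin} is preserved, between finite models, by every relation that preserves the fragment.

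Our classification concerns classes of types, as the question did. An individual fragment with deep connectives may well have a characterization; this happens, for instance, when they are compositions of its standard connectives. We do not know whether it is decidable if a given finite set of guarded connectives has one. Our counterexamples also use many letters, and we do not know whether there is one with a single accessibility relation.

\begin{thebibliography}{99}

\bibitem{Aucher}
G.~Aucher.
\newblock A van Benthem theorem for atomic and molecular logics.
\newblock In {\em Non-Classical Logics: Theory and Applications}, EPTCS 358, 2022.

\bibitem{vB}
J.~van Benthem.
\newblock {\em Modal Correspondence Theory}.
\newblock PhD thesis, University of Amsterdam, 1976.

\bibitem{BCY}
J.~van Benthem, B.~ten Cate, and X.~Yang.
\newblock When do modal definability and preservation theorems transfer to the finite?
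\newblock arXiv:2603.12171, 2026.

\bibitem{DY}
Y.~Ding and Y.~Yang.
\newblock A general theory of propositional modal bundled modalities.
\newblock arXiv:2603.26268, 2026.

\bibitem{GMO}
G.~G{\l}uch, J.~Marcinkowski, and P.~Ostropolski-Nalewaja.
\newblock Can one escape red chains? Regular path queries determinacy is undecidable.
\newblock arXiv:1802.01554, 2018.

\bibitem{GS}
D.~Gor\'in and L.~Schr\"oder.
\newblock Simulations and bisimulations for coalgebraic modal logics.
\newblock arXiv:1303.2467, 2013.

\bibitem{HKP}
H.~H. Hansen, C.~Kupke, and E.~Pacuit.
\newblock Neighbourhood structures: bisimilarity and basic model theory.
\newblock {\em Logical Methods in Computer Science}, 5(2), 2009.

\bibitem{KdR}
N.~Kurtonina and M.~de Rijke.
\newblock Simulating without negation.
\newblock {\em Journal of Logic and Computation}, 7:501--522, 1997.

\bibitem{Ol13}
G.~Olkhovikov.
\newblock Model-theoretic characterization of intuitionistic propositional formulas.
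\newblock {\em Review of Symbolic Logic}, 6:348--365, 2013.

\bibitem{Ol15}
G.~Olkhovikov.
\newblock Expressive power of basic modal intuitionistic logic as a fragment of classical FOL.
\newblock arXiv:1511.01730, 2015.

\bibitem{Ol}
G.~Olkhovikov.
\newblock On generalized Van-Benthem-type characterizations.
\newblock arXiv:1511.05931, 2015.

\bibitem{Otto}
M.~Otto.
\newblock Elementary proof of the van Benthem--Rosen characterisation theorem.
\newblock Preprint 2342, Technische Universit\"at Darmstadt, 2004.

\bibitem{Rosen}
E.~Rosen.
\newblock Modal logic over finite structures.
\newblock {\em Journal of Logic, Language and Information}, 6:427--439, 1997.

\bibitem{SPL}
L.~Schr\"oder, D.~Pattinson, and T.~Litak.
\newblock A van Benthem/Rosen theorem for coalgebraic predicate logic.
\newblock {\em Journal of Logic and Computation}, 27:749--773, 2017.

\end{thebibliography}
\end{document}
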